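\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}

\title{Complete spectrum of the open $G_2$ spin chain\\ with non-diagonal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the open rational $G_2$ spin chain whose reflection matrices are given
by two arbitrary involutions in $G_2$. Its spectrum depends on two boundary
invariants. We prove that the spectrum coincides, multiplicities included, with
the solution set of five explicit functional relations. This holds for every
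length and every pair of involutions, and covers the homogeneous chain. For the
one-invariant family of boundaries found by Li, Cao, Sun, Yang, Shi and Wang, we
prove that their inhomogeneous $T$--$Q$ relation is complete: each eigenvalue is
given by a unique pair of polynomial $Q$-functions. This had been checked
numerically for one and two sites.

\medskip\noindent{\it PACS:} 75.10.Pq, 02.30.Ik

\noindent{\it Keywords:} Bethe ansatz; lattice integrable models; reflection equation
\end{abstract}

\section{Introduction}

The seven-dimensional representation of $G_2$ carries a rational solution of the
Yang--Baxter equation \cite{Ogi}. Bethe ansatz formulae for closed $G_2$ chains
were given in \cite{Suz,Mar}, and for the open chain with diagonal boundaries in
\cite{YB}. Li, Cao, Sun, Yang, Shi and Wang \cite{LCS} found non-diagonal
reflection matrices for this model. Using the off-diagonal Bethe ansatz
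\cite{book}, they derived fusion identities for the transfer matrices and solved
them by an inhomogeneous $T$--$Q$ relation. They verified numerically, for $N=1$
and $N=2$ sites, that this relation gives the whole spectrum.

Three questions remain. Fusion identities are necessary conditions on an
eigenvalue, and one would like to know that they are sufficient. The completeness
of the $T$--$Q$ relation needs a proof for general $N$. Finally, the two
boundaries of \cite{LCS} are in a special relative position, described by one
angle, whereas a general pair has two. In rank one, completeness was proved in
\cite{KMN,CYSW}. Separation of variables for open $gl_n$ chains is developed in
\cite{MN}, and completeness for the $G_2$ Gaudin model is treated in \cite{LM}.
We know of no corresponding result for the open $G_2$ chain.

We prove two theorems. Theorem~\ref{th1} characterizes the spectrum for all
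values of both angles by functional relations with exactly $7^N$ solutions.
Theorem~\ref{th2} establishes the completeness of the $T$--$Q$ relation of
\cite{LCS} for all $N$, all inhomogeneities and every non-zero value of its
inhomogeneous coefficient. We do not obtain a polynomial $T$--$Q$ relation for
two independent angles. The strategy of proving that a polynomial system is
proper, and then counting its solutions at widely separated inhomogeneities, was
used for closed $gl(m|n)$ chains in \cite{CLV}.

Section 2 recalls the $R$-matrix and Section 3 defines the chain. Sections 4 and
5 contain the two theorems, and Section 6 concludes. The proofs occupy Appendices
A--D.

\section{$R$-matrix of the $G_2$ model and its fusion}

Let $V$ be the seven-dimensional representation of the complex group $G_2$, with
an orthonormal basis. Then $V\otimes V=V_1\oplus V_7\oplus V_{14}\oplus V_{27}$,
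and the $R$-matrix acts on $V_d$ as the scalar $r_d(u)$, where
\begin{equation}
\begin{aligned}
r_1&=(u-1)(u+4)(u-6), & r_7&=(u+1)(u-4)(u+6),\\
r_{14}&=(u-1)(u+4)(u+6), & r_{27}&=(u+1)(u+4)(u+6)=:a(u).
\end{aligned}
\end{equation}
It satisfies the Yang--Baxter equation and, with $\mathcal P$ the permutation,
\[
R_{12}=R_{21},\quad R(0)=24\mathcal P,\quad R(u)R(-u)=a(u)a(-u),\quad
R^{t_1}(u)=-R(-u-6).
\]
The last two properties give, for any operator $X$ on $V$,
\begin{equation}\label{cu}
\tr_1\{R_{12}(-w-12)X_1R_{12}(w)\}=\tilde\rho(w)\tr X,\qquad
\tilde\rho(w)=a(w+6)a(-w-6).
\end{equation}

For $\delta=6,4,1$ the image of $R(-\delta)$ is $V_1$, $V_7\cong V$ and
$\bar V=V_1\oplus V_{14}$, respectively. We use the known fusion rules
\cite{Ogi,LCS}:
\begin{equation}\label{Rfus}
R_{13}(w)R_{23}(w-\delta)\big|_{\im R_{12}(-\delta)}=
\begin{cases}
-a(w)a(-w),&\delta=6,\\
r_7(w)\,R(w-2),&\delta=4,\\
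(w-1)a(w)\,\bar R(w),&\delta=1,
\end{cases}
\end{equation}
where $\bar R(w)=w^2+\cdots$ is a polynomial. The scalar for $\delta=4$ is fixed
by the highest weight entry: $a(w)c(w-4)=r_7(w)a(w-2)$, where
$c(w)=w(w+3)(w+6)$ is the diagonal entry of $R$ between the highest and the zero
weight.

\section{Integrable open $G_2$ chain}

The elements of order two in $G_2$ form one conjugacy class, of dimension eight.
On $V$ they have the eigenvalue $1$ three times and $-1$ four times. For any two
such involutions $s_\pm$ put
\begin{equation}\label{K}
K^-(u)=1-2u\,s_-,\qquad K^+(u)=1+2(u+6)\,s_+ .
\end{equation}
These solve the reflection equation and its dual, being $G_2$-conjugates of the
diagonal solutions \cite{YB,LCS}. Gombor \cite{Gom} showed that a solution with
invertible leading term at $u=\infty$ defines an involutive automorphism, and is
determined by it up to a scalar if the fixed subalgebra is semisimple. Hence,
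apart from $K=1$, \eqref{K} gives all solutions of that kind.

With inhomogeneities $\theta=(\theta_1,\dots,\theta_N)$, define \cite{Skl}
\begin{gather}
T_0(u)=R_{01}(u-\theta_1)\cdots R_{0N}(u-\theta_N),\qquad
\hat T_0(u)=R_{0N}(u+\theta_N)\cdots R_{01}(u+\theta_1),\nonumber\\
t(u)=-\tfrac14\tr_0\{K_0^+(u)T_0(u)K_0^-(u)\hat T_0(u)\}.
\end{gather}
At $\theta=0$ the Hamiltonian is $t'(0)/t(0)$. Let $\bar t(u)$ be the fused
transfer matrix with auxiliary space $\bar V$, defined in \eqref{tbar} below. Our
$t$ and $\bar t$ are those of \cite{LCS} divided by $-4$ and $-16$. They form a
commuting family of polynomials in $u$, and
\begin{equation}\label{cross}
\begin{aligned}
t(u)&=t(-u-6)=\chi\,u^{6N+2}+\cdots,&\qquad \chi&=\tr_V(s_+s_-),\\
\bar t(u)&=\bar t(-u-6)=\bar\chi\,u^{4N+2}+\cdots,& \bar\chi&=\tr_{\bar V}(s_+s_-).
\end{aligned}
\end{equation}
The crossing symmetries are proved in \cite[Appendix B]{LCS}. That proof uses
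identities containing one reflection matrix at a time. They are invariant under
conjugation, so it applies to every pair $s_\pm$.

Every $(\chi,\bar\chi)\in\C^2$ occurs: take $s_-$ to act by inversion on a
maximal torus, and $s_+=gs_-$ with $g$ in that torus. The matrices of \cite{LCS}
are those for which both $s_\pm$ lie in one subgroup
$SO_3\subset SL_3\subset G_2$. They give only the curve
\begin{equation}\label{curve}
\chi=2x+7,\qquad \bar\chi=(x+3)(x+5),
\end{equation}
where $x$ is the coefficient of the inhomogeneous term in \cite{LCS}.

\section{Functional relations of the transfer matrices}

Put $F(u)=\prod_j(u^2-\theta_j^2)$ and $D(u)=uF(u)$. We call $\theta$
\emph{non-resonant} if no two zeros of $D$ differ by $1,2,\dots,6$. The
homogeneous point $\theta=0$ is non-resonant. Define
\begin{align*}
\alpha(u)&=\frac{(u+\frac12)(u+\frac52)}{(u+2)(u+3)(u+4)}\,D(u+1)D(u+4)D(u+6),\\
\beta(u)&=\frac{(u+\frac52)^2}{(u+1)(u+2)(u+3)(u+4)}\,D(u-1)D(u+1)D(u+4)D(u+6),\\
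\gamma(u)&=\frac{(u+1)(u-\frac12)(u+\frac52)}{(u-2)(u-1)(u+3)(u+4)}\,D(u+1)D(u-4)D(u+6).
\end{align*}
These satisfy $\beta(u)=\beta(-u-5)$, $\gamma(0)=\alpha(0)$ and
$\gamma(u)\gamma(-u)=\alpha(u)\alpha(-u)$. For non-resonant $\theta$ the
functions $\alpha,\beta,\gamma$, $u\beta(u-2)$ and $u\beta(u-3)$ are units of
$\C[u]/(D)$. We write $\equiv$ for equality in this ring. For the homogeneous
chain it means equality up to $O(u^{2N+1})$.

\begin{theorem}\label{th1}
Let $N\ge1$, let $s_\pm$ be any involutions, and let $\theta$ be non-resonant. A
pair of polynomials $(\La,\bL)$ with the symmetries and leading terms
\eqref{cross} is a joint eigenvalue of $(t,\bar t)$ if and only if
\begin{align}
\La(0)&=\alpha(0),\label{F0}\\
\La(u)\La(u-6)&\equiv\alpha(u)\alpha(-u),\label{F1}\\
\La(u)\La(u-4)&\equiv\gamma(u)\La(u-2),\label{F2}\\
\La(u)\La(u-1)&\equiv\beta(u)\bL(u-\tfrac12),\label{F3}\\
u\beta(u-3)\La(u)\bL(u-\tfrac72)&\equiv
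\gamma(u)\bigl[u\La(u-2)\La(u-3)-u\beta(u-2)\bL(u-\tfrac52)\bigr].\label{F4}
\end{align}
This system has exactly $7^N$ solutions counted with multiplicity. The
multiplicity of a solution equals the dimension of the joint generalized
eigenspace. For generic $s_\pm$ and $\theta$ the spectrum is simple.
\end{theorem}

Necessity is proved in Appendix A and the rest in Appendix B. Relations
\eqref{F0}, \eqref{F1} and \eqref{F3} occur in \cite{LCS}. Relations \eqref{F2}
and \eqref{F4} replace the identities that involve a third transfer matrix
there. By continuity in $\theta$, the spectrum depends on the boundaries only
through $(\chi,\bar\chi)$, even at resonant $\theta$.

\section{Inhomogeneous $T$--$Q$ relation}

We now assume \eqref{curve}. Let $Q$ and $P$ be monic even polynomials of degree
$2L$, and define $\tau$ by
\begin{multline}\label{tau}
\tau(w)P(w)=\frac{w-\frac32}{w}\,Q(w+\tfrac32)P(w-3)
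+\frac{w+\frac32}{w}\,Q(w-\tfrac32)P(w+3)\\
+x\,Q(w-\tfrac32)Q(w+\tfrac32).
\end{multline}
Put $v=u+3$, and write $F_k,Q_k,\tau_k$ for the values at $v+k$. The $T$--$Q$
relations are
\begin{equation}\label{TQ}
\La(u)=\sum_{i=1}^2\bigl[Z_i(v)+Z_i(-v)\bigr]+Z_3(v),\qquad
\bL(u)=\sum_{i=1}^3\bigl[\bar Z_i(v)+\bar Z_i(-v)\bigr]+\bar Z_4(v)+\bar Z_5(v),
\end{equation}
where
\begin{align*}
Z_1&=\frac{(v-2)(v+3)(v-\frac52)(v-\frac12)}{v(v-1)}\,F_{-2}F_1F_3\,\frac{Q_{-7/2}}{Q_{-5/2}},\\
Z_2&=\frac{(v^2-9)(v-\frac12)}{v}\,F_{-3}F_1F_3\,\frac{Q_{-3/2}\,\tau_{-1}}{Q_{-5/2}Q_{1/2}},\\
Z_3&=\frac{(v^2-9)(v^2-\frac14)}{v^2-1}\,F_{-3}F_0F_3\,\frac{Q_{-3/2}Q_{3/2}}{Q_{-1/2}Q_{1/2}},\\
\bar Z_1&=\frac{(v+\frac52)(v-2)(v-1)(v-\frac32)}{v(v-\frac12)}\,F_{1/2}F_{5/2}\,\frac{\tau_{-3/2}}{Q_0},\\
\bar Z_2&=\frac{(v+\frac52)(v-2)(v-1)}{v+\frac12}\,F_{-1/2}F_{5/2}\,\frac{Q_{-3}Q_1}{Q_{-1}Q_0},\\
\bar Z_3&=\frac{(v+\frac52)(v-2)(v-\frac32)}{v-\frac12}\,F_{-3/2}F_{5/2}\,\frac{Q_{-3}Q_1\tau_{1/2}}{Q_{-2}Q_{-1}Q_2},\\
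\bar Z_4&=(v^2-\tfrac{25}4)\,F_{-5/2}F_{5/2}\,\frac{\tau_{-1/2}\tau_{1/2}}{Q_{-2}Q_2},\\
\bar Z_5&=\frac{(v^2-4)(v^2-\frac94)}{v^2-\frac14}\,F_{-3/2}F_{3/2}\,\frac{Q_{-3}Q_3}{Q_{-2}Q_2}.
\end{align*}
The first relation in \eqref{TQ} is the $T$--$Q$ relation of \cite{LCS}, with
$L_1=L_2=L$, $Q^{(1)}(u)=(-1)^LQ(u+\frac12)$ and $Q^{(2)}(u)=(-1)^LP(u+2)$. Both
relations are open-chain versions of the seven- and fifteen-term formulae of
\cite{Suz}, with the $P$-dependence collected in $\tau$.

The Bethe equations say that $\tau$ is a polynomial and that, at each zero $\mu$
of $Q$,
\begin{equation}\label{BAE}
(\mu+\tfrac32)\tau(\mu+\tfrac32)=\mu\,h(\mu)Q(\mu+3),\qquad
h(\mu)=-\frac{D(\mu+\frac12)Q(\mu-1)}{D(\mu-\frac12)Q(\mu+1)} .
\end{equation}
By \eqref{tau}, this is the familiar condition
$h(\mu)=P(\mu-\frac32)/P(\mu+\frac32)$. Note that $h(-\mu)=1/h(\mu)$. We call $Q$
\emph{admissible} if its zeros are simple, no two of them differ by
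$1,\dots,6$, and $Q(\zeta+k/2)\ne0$ for all zeros $\zeta$ of $D$ and all
integers $|k|\le13$. Let $d_m$ be the coefficient of $q^m$ in
$(q^2+2q+1+2q^{-1}+q^{-2})^N$.

\begin{theorem}\label{th2}
Let $N\ge1$, and let $s_\pm$ satisfy \eqref{curve} with $x\ne0$.
\begin{enumerate}
\item[(i)] For every $\theta\in\C^N$, each joint eigenvalue of $(t,\bar t)$ is
given by \eqref{tau} and \eqref{TQ} for exactly one pair $(Q,P)$ with
$0\le L\le2N$. The function $\tau$ is then a polynomial.
\item[(ii)] Let $\theta$ be non-resonant and $Q$ admissible. If
$\tau=(x+2)w^{2L}+\cdots$ is an even polynomial satisfying \eqref{BAE}, then
\eqref{TQ} is a joint eigenvalue.
\item[(iii)] For generic $\theta$ and $x$, exactly $d_{2N-L}$ joint eigenvalues
have a given $L$, and their polynomials $Q$ are admissible.
\end{enumerate}
\end{theorem}

Part (ii) is proved in Appendix C, and parts (i) and (iii) in Appendix D. For
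$N=2$, part (iii) gives $1,4,6,8,11$ eigenvalues for $L=0,\dots,4$. This agrees
with the thirty levels in Table 2 of \cite{LCS}.

\section{Conclusions}

The relations \eqref{F0}--\eqref{F4} determine the spectrum of the open $G_2$
chain for every pair of involutions, with no spurious solutions. On the curve
\eqref{curve}, away from $x=0$, each eigenvalue has a unique inhomogeneous
$T$--$Q$ representation. Both statements include the homogeneous chain. Off the
curve, \eqref{TQ} cannot hold, because its leading terms force \eqref{curve}.
Whether a different ansatz with polynomial $Q$-functions exists there remains
open.

\appendix
\section{Operator product identities}

\subsection{Fusion of the reflection matrices}

Let $K(u)=1-2us$ and $w=2u-\delta$. The reflection equation shows that
$K_1(u)R(w)K_2(u-\delta)$ preserves $\im R(-\delta)$. Its restriction is
\begin{equation}\label{Kfus}
\begin{cases}
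(w+1)(w+4)(w+5)(w+7)(w-6),&\delta=6,\\
-(w+3)(w+5)(w+6)(w-4)\,K(u-2),&\delta=4,\\
w(w+2)(w+6)(w-1)\,(w\,s\otimes s+\mathrm{const}),&\delta=1.
\end{cases}
\end{equation}
The first and third lines are in \cite[Appendices A and C]{LCS}, and extend to
all $s$ by conjugation. For the second, note that the restriction commutes with
the centralizer of $s$, so it is a scalar on each eigenspace of $s$ in $V_7$. Let
$\psi\in V_7$. If $s_1s_2\psi=-\psi$, then $s_1\psi=-s_2\psi\in V_{27}$, and the
scalar is $r_7-(w^2-16)r_{27}$. If $s_1s_2\psi=\psi$, then $s_1\psi=s_2\psi$ is
antisymmetric with $V_7$-component $-\psi/3$. Indeed, a basis vector fixed by $s$
occurs in three monomials of the invariant three-form, and the other two vectors
are fixed in exactly one of them. The scalar is then
$(1+\frac23w)r_7+\frac19(w^2-16)(r_7+8r_{14})$. The two scalars equal
$-(w+3)(w+5)(w+6)(w-4)(1\pm w)$, as required.

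\subsection{Two auxiliary spaces}

We use the fusion procedure of \cite{MNe}. Give the $i$-th auxiliary space the
parameter $u_i$, and abbreviate
\begin{gather*}
U_i=T_iK^-_i\hat T_i,\qquad R_{ij}=R_{ij}(u_i+u_j),\qquad
R'_{ij}=R_{ij}(-u_i-u_j-12),\qquad\tilde\rho_{ij}=\tilde\rho(u_i+u_j),\\
\cU(u_1,u_2)=\frac{K_2^+R'_{12}K_1^+\,U_1R_{12}U_2}{16\tilde\rho_{12}}
=\frac{(K_2^+R'_{12}K_1^+)(T_1T_2)(K_1^-R_{12}K_2^-)(\hat T_1\hat T_2)}{16\tilde\rho_{12}}.
\end{gather*}
By \eqref{cu}, $\tr_{12}\cU=t(u_1)t(u_2)$. By the Yang--Baxter and reflection
equations, each of the four bracketed factors preserves $\im R(u_2-u_1)$ and
$\ker R(u_1-u_2)$. Moreover $\mathcal PR(u_1-u_2)$ intertwines $\cU(u_1,u_2)$
with $\cU(u_2,u_1)$. Substituting \eqref{Rfus} and \eqref{Kfus} gives
\begin{align}
\tr_{V_1}\cU(u,u-6)&=\alpha(u)\alpha(-u),\qquad
\tr_{V_7}\cU(u,u-4)=\gamma(u)\,t(u-2),\label{tr17}\\
\tr_{\bar V}\cU(u,u-1)&=\beta(u)\,\bar t(u-\tfrac12).\label{tbar}
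\end{align}
The last equation defines the polynomial $\bar t$.

Let $\theta$ be generic, so that the zeros of $D$ are simple. At a zero $u$ of
$D$, the image of $\cU(u,u-\delta)$ lies in $\im R(-\delta)$. For $u=\theta_j$
this is because $T_1T_2$ contains the factor
$R_{1j}(0)R_{2j}(-\delta)=24R_{12}(-\delta)\mathcal P_{1j}$, and the factors to
its left preserve $\im R(-\delta)$. For $u=-\theta_j$ the same argument applies
to $\hat T_1\hat T_2$. For $u=0$ use $K^-(0)=1$. The full trace therefore equals
the restricted one, which gives \eqref{F1}--\eqref{F3}. Relation \eqref{F0}
follows from unitarity and $\tr K^+(0)=-5$.

\subsection{Three auxiliary spaces}

At $u=0$, \eqref{F4} follows from \eqref{F0} and crossing. For $u=\pm\theta_j$
take $(u_1,u_2,u_3)=(u,u-4,u-3)$ and
\begin{align*}
\mathcal W&=\frac{K_3^+R'_{23}R'_{13}\;\cU(u_1,u_2)\;R_{13}R_{23}U_3}{-4\tilde\rho_{13}\tilde\rho_{23}}\\
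&=\frac{(K_3^+R'_{23}K_2^+)(R'_{13}R'_{12}K_1^+U_1R_{12}R_{13})(U_2R_{23}U_3)}{-64\tilde\rho_{12}\tilde\rho_{13}\tilde\rho_{23}}.
\end{align*}
The first form shows that the image of $\mathcal W$ lies in
$\mathcal A=V_7\otimes V$. It also shows that $\mathcal W$ acts on
$\mathcal A\cong V\otimes V$ as $\gamma(u)\,\cU(u-2,u-3)$. Here we used
\eqref{Rfus}, \eqref{Kfus} and the identity
$r_7(w)r_7(-w-8)\tilde\rho(w-2)=\tilde\rho(w)\tilde\rho(w-4)$ at $w=u_1+u_3$.

The second form shows that $\mathcal W$ preserves
$\mathcal B=V\otimes\ker R(-1)$. Apply \eqref{cu} twice to the first space, and
use $R(-1)$ to identify $(V\otimes V)/\ker R(-1)$ with $\bar V$. The trace of
$\mathcal W$ on $V^{\otimes3}/\mathcal B$ is then
\begin{equation}\label{side1}
t(u)\,\beta(u-3)\,\bar t(u-\tfrac72).
\end{equation}

We claim that $\mathcal A\cap\mathcal B$ is the subspace $\bar V$ of
$\mathcal A\cong V\otimes V$. It contains $\bar V$, because
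$V^{\otimes3}/\mathcal B\cong V\otimes\bar V$ has components of dimensions
$64,27,7,7$ only. The $V_7$ in $\mathcal A$ is not in $\mathcal B$: contracting
its last two tensor factors gives a non-zero multiple of the identity, since the
contraction of two three-forms over two indices is proportional to the metric.
For $V_{27}$, let $e_1,\dots,e_7$ be a weight basis in decreasing order. The
highest vector of $V_{27}\subset\mathcal A$ contains the term
$e_3\otimes e_2\otimes e_1$, and $e_2\wedge e_1$ is the highest vector of
$V_{14}$. So $V_{27}$ is not in $\mathcal B$ either.

Since the image of $\mathcal W$ lies in $\mathcal A$, the trace \eqref{side1}
equals the trace on $\mathcal A/\bar V$. The latter is
$\gamma(u)[t(u-2)t(u-3)-\beta(u-2)\bar t(u-\frac52)]$. This proves \eqref{F4}.
All the congruences extend to non-resonant $\theta$ by continuity.

\section{Proof of Theorem \ref{th1}}

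\subsection{The number of equations}

After \eqref{cross} is imposed, $(\La,\bL)$ has $5N+2$ unknown coefficients.
Relation \eqref{F0} is one equation. Both sides of \eqref{F1} are even in $u$, so
it adds $N$ equations. Relation \eqref{F3} adds $2N+1$.

Given \eqref{F0} and \eqref{F1}, the map $(If)(u)=f(-u)\La(u)/\gamma(u)$ is an
involution of $\C[u]/(D)$. It exchanges the summands at $\pm\zeta\ne0$, and on
the summand at $0$ it is triangular with diagonal $1,-1,\dots,1$. So it has trace
$1$, and its $(-1)$-eigenspace is locally free of rank $N$. Relations \eqref{F2}
and \eqref{F4} read
\[
(1-I)\La(u-2)=0,\qquad
(1-I)\bigl[u\beta(u-2)\bL(u-\tfrac52)\bigr]=u\La(u-2)\La(u-3).
\]
Given the first, both are equations in that eigenspace. Hence the system is
locally defined by $5N+2$ equations, as many as there are unknowns.

\subsection{Solutions cannot escape to infinity}

Let $\cO$ be a commutative $\C[[\ep]]$-algebra, free of rank $n$. An element
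$\lambda\in\cO[\ep^{-1}]$ has \emph{order} $\le d$ if $\ep^d\lambda\in\cO$. In
that case let $\kappa_d(\lambda)$ be the dimension of the kernel of
multiplication by $\ep^d\lambda$ on $\cO/\ep\cO$.

\begin{lemma}\label{val}
Let $0\le d\le\bar d$ and $\bar d>0$. Let $\lambda_0,\dots,\lambda_6$ have order
$\le d$, and let $\bar\lambda_0,\bar\lambda_2,\bar\lambda_3,\bar\lambda_5$ have
order $\le\bar d$. Suppose that, up to coefficients which are units of $\cO$,
\begin{gather*}
\lambda_0\lambda_6=1,\qquad\lambda_0\lambda_4=\lambda_2,\qquad
\lambda_0\lambda_1=\bar\lambda_0,\qquad\lambda_6\lambda_5=\bar\lambda_5,\\
\lambda_2\lambda_3=\lambda_0\bar\lambda_3+\bar\lambda_2,\qquad
\lambda_4\lambda_3=\lambda_6\bar\lambda_2+\bar\lambda_3 .
\end{gather*}
If $\bar d<2d$, then $\sum_k\kappa_d(\lambda_k)\ge3n$. If $\bar d\ge2d$, then
$\sum_k\kappa_{\bar d}(\bar\lambda_k)\ge2n$.
\end{lemma}

\begin{proof}
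By the Smith normal form there are bases $b_i$ and $b_i'$ of $\cO$ with
$\lambda_0b_i=\ep^{-n_i}b'_i$. Then $\lambda_6b_i'$ has order $\le-n_i$, and
$|n_i|\le d$. Say that $\lambda_k$ (or $\bar\lambda_k$) \emph{kills} a vector if
their product has order $<d$ (or $<\bar d$).

Let $\bar d<2d$. Then $\lambda_0$ kills $b_i$ if $n_i<d$, and
$\lambda_1=\bar\lambda_0\lambda_6$ kills $b_i'$ if $n_i=d$. Similarly,
$\lambda_6$ kills $b_i'$ if $n_i>-d$, and $\lambda_5=\bar\lambda_5\lambda_0$
kills $b_i$ if $n_i=-d$. Finally, $\lambda_4=\lambda_2\lambda_6$ kills $b_i'$ if
$n_i>0$, while $\lambda_2\lambda_3b_i$ has order $\le\bar d<2d$ if $n_i\le0$. The
latter gives $\kappa_d(\lambda_2)+\kappa_d(\lambda_3)\ge\#\{i:n_i\le0\}$. Each of
the three groups contributes at least $n$.

Let $\bar d\ge2d$, so that $\bar d>d$. Then $\bar\lambda_0$ kills $b_i$ if
$n_i\le0$, and $\bar\lambda_3=(\lambda_2\lambda_3-\bar\lambda_2)\lambda_6$ kills
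$b_i'$ if $n_i>0$. Similarly, $\bar\lambda_5$ kills $b_i'$ if $n_i\ge0$, and
$\bar\lambda_2=(\lambda_4\lambda_3-\bar\lambda_3)\lambda_0$ kills $b_i$ if
$n_i<0$.
\end{proof}

We claim that the solution scheme is finite over the space of parameters
$(\chi,\bar\chi,\theta)$ with $\theta$ non-resonant. Otherwise the valuative
criterion gives a solution over $\C((\ep))$ with a pole, for parameters in
$\C[[\ep]]$ that are non-resonant at $\ep=0$. Let $d\ge0$ be the pole order of
$\La$, and $\bar d$ the larger of $d$ and the pole order of $\bL$. Take
$\cO=\C[[\ep]][u]/(D)$, so that $n=2N+1$, and
\[
\lambda_k=\La(u-k)\ \ (k\ne3),\qquad\lambda_3=u\La(u-3),\qquad
\bar\lambda_k=\bL(u-k-\tfrac12).
\]
The hypotheses of Lemma~\ref{val} are \eqref{F1}--\eqref{F4} and their images
under $u\mapsto-u$.

The kernel of multiplication by $f$ on $\C[u]/(D)$ has dimension
$\deg\gcd(f,D)$, and $D(u),\dots,D(u+6)$ are pairwise coprime. If $\bar d<2d$,
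the polynomial $\ep^d\La|_{\ep=0}$ is non-zero, and by \eqref{cross} it has
degree $\le6N$. Allowing for the factor $u$ in $\lambda_3$, we get
$6N+1\ge3(2N+1)$, which is false. If $\bar d\ge2d$, the same argument for $\bL$
gives $4N\ge2(2N+1)$, which is also false.

A finite scheme over a smooth base, locally cut out by as many equations as there
are unknowns, is flat. So the number $n_N$ of solutions, counted with
multiplicity, is the same for all non-resonant parameters.

\subsection{Counting at separated inhomogeneities}

Put $\theta_j=\vartheta_j/\ep$, with the $\vartheta_j^2$ distinct and non-zero.
Let $\Pi_j=\prod_{i\ne j}(\theta_j^2-\theta_i^2)$ and
\[
\La_j(w)=\frac{\La(\theta_j+w)}{8\theta_j^5\Pi_j^3},\qquad
\bL_j(w)=\frac{\bL(\theta_j+w)}{4\theta_j^4\Pi_j^2}.
\]
Let $f^{(j)}=\chi w^3+\cdots$ be the cubic that agrees with $\La_j$ at
$w=-1,-4,-6$. Let $\bar f^{(j)}=\bar\chi w^2+\cdots$ be the quadratic that agrees
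with $\bL_j$ at $w=-\frac72,-\frac{11}2$. Interpolation in $(u+3)^2$ recovers
$\La$ and $\bL$ from these data, together with $\La(0)=\alpha(0)$ and
$\bL(-\frac12)=\alpha(0)\La(-1)/\beta(0)$. We take the $5N$ free coefficients of
the $f^{(j)}$ and $\bar f^{(j)}$ as unknowns.

In Lagrange's formula for $\La_j$ or $\bL_j$, the nodes of a site $i\ne j$ have
weight $O(\theta_i/(\theta_j^2-\theta_i^2))=O(\ep)$, and the fixed node has
weight $O(\ep^2)$. Thus, for fixed $w$, the differences $\La_j(w)-f^{(j)}(w)$ and
$\bL_j(w)-\bar f^{(j)}(w)$ are affine in the unknowns, with coefficients
$O(\ep)$. The rescaled relations at $u=\pm\theta_j$ are therefore regular at
$\ep=0$. There they give $N$ copies of the system
\begin{equation}\label{one}
\begin{gathered}
f_0f_6=-576,\qquad f_0f_4=-24f_2,\qquad f_0f_1=-24\bar f_0,\\
f_6f_5=-24\bar f_5,\qquad f_0\bar f_3=24\bar f_2-f_2f_3,
\end{gathered}
\end{equation}
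where $f_k=f(-k)$ and $\bar f_k=\bar f(-k-\frac12)$.

All solutions stay bounded as $\ep\to0$. If not, define $d$ and $\bar d$ as
before from the largest pole orders of the $f^{(j)}$ and $\bar f^{(j)}$, after
replacing $\ep$ by a root of it if necessary. Apply Lemma~\ref{val} with $n=1$ at
a site where the relevant order is attained. It gives a non-zero polynomial of
degree $\le2$ with three zeros, or of degree $\le1$ with two zeros. Consequently
$n_N$ is at most the $N$-th power of the number of solutions of \eqref{one},
counted with multiplicity.

Assume $\chi\ne-1$, and write $f_0=24z$ and $f_4=8r$. Then $f_6=-24/z$ and
$f_2=-8zr$. The condition $f_0-3f_2+3f_4-f_6=48\chi$ on the leading coefficient
becomes $(1+z)r=2\chi-z-z^{-1}$. So $1+z$ is invertible and $r$ is a function of
$z$. Interpolation gives
\begin{gather*}
f_1=\tfrac12(15z-3z^{-1}-5r-15zr),\qquad f_3=\tfrac32(z^{-1}-z+3r-3zr),\\
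f_5=\tfrac12(3z-15z^{-1}+15r+5zr).
\end{gather*}
The values $\bar f_0=-zf_1$ and $\bar f_5=f_5/z$ determine $\bar f$. The last
equation of \eqref{one} is then
$(2z-3)\bar f_0+(3z-2)\bar f_5-30\bar\chi(z-1)+\frac5{24}f_2f_3=0$, which reduces
to
\[
(z-1)\bigl[\omega^3-(\chi-1)\omega^2+(\bar\chi-3)\omega-(\chi^2-2\chi-2\bar\chi+3)\bigr]=0,
\qquad\omega=z+z^{-1}.
\]
This has seven roots, so $n_N\le7^N$.

On the other hand, as $\ep\to0$ the operator $t(\theta_j)/\alpha(\theta_j)$ tends
to $s_-s_+$ acting on the $j$-th site. For generic $s_\pm$ this matrix has seven
distinct eigenvalues. So for generic parameters there are $7^N$ distinct joint
eigenvalues. By Appendix A they solve the system, hence $n_N=7^N$ and there are
no other solutions.

Finally, take any linear form in the unknown coefficients. It defines an operator
on $V^{\otimes N}$, and a multiplication operator on the $7^N$-dimensional
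algebra of the system. Both characteristic polynomials are regular in
$(s_\pm,\theta)$, the second by flatness. They agree generically, hence for all
non-resonant parameters. Choosing a form that separates the solutions completes
the proof. \qed

\section{Properties of the $T$--$Q$ relations}

\subsection{Proof of Theorem \ref{th2}(ii)}

\emph{Poles.} Both sums in \eqref{TQ} are even in $v$, and by admissibility their
poles are at most simple. So there is no pole at $v=0$. At $v=1$ the residues of
$Z_1$ and $Z_3$ are $\pm3F(1)F(2)F(4)Q(\frac52)/Q(\frac32)$. At $v=\frac12$ the
residue of $\bar Z_1(v)$ cancels that of $\bar Z_3(v)$, and the residue of
$\bar Z_2(-v)$ cancels that of $\bar Z_5(v)$. None of this uses \eqref{BAE}.

Let $Q(\mu)=0$. By \eqref{BAE} at $\mu$ or at $-\mu$, the residues cancel within
each of the following pairs:
\[
\begin{array}{ll}
v=\mu+\frac52:& (Z_1,Z_2);\qquad\qquad v=\mu-\frac12:\quad (Z_2,Z_3);\\[2pt]
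v=\mu:& (\bar Z_1,\bar Z_2),\ (\bar Z_1(-v),\bar Z_2(-v));\\[2pt]
v=\mu+1:&(\bar Z_2,\bar Z_3);\qquad\qquad v=\mu+2:\quad(\bar Z_3,\bar Z_4),\ (\bar Z_5,\bar Z_3(-v)).
\end{array}
\]
The other poles are mirror images of these. Thus $\La$ and $\bL$ are polynomials.
Their leading coefficients are those in \eqref{curve}.

\emph{Congruences.} We show that the functions \eqref{TQ} satisfy
\eqref{F0}--\eqref{F4} for any admissible $Q$ and any even polynomial $\tau$,
without using \eqref{BAE}. They are regular at the points involved. So, by
continuity with $Q$ and $\tau$ fixed, we may take $\theta$ generic and check the
relations at the zeros of $D$. Put
\[
y=\frac{Q(u-\frac12)}{Q(u+\frac12)},\quad
\sigma=\frac{(u+2)\tau(u+2)}{(u+\frac12)Q(u+\frac72)},\quad
\phi=\frac{D(u)}{D(u+1)},\quad\eta=\frac{u+\frac72}{u+\frac12}.
\]
In this subsection a subscript $k$ denotes the shift $u\mapsto u+k$. Let
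\[
A=y+\frac{\phi\sigma}{y_1},\qquad B=\frac{\sigma}{y_1y_2}+\frac{\phi_3\eta}{y_4}.
\]
Then \eqref{TQ} says that $\La=\alpha \mathsf T$ and
$\beta(u)\bL(u-\frac12)=\alpha_0\alpha_{-1}\phi_{-1}\mathsf S_{-1}$, where
\begin{align*}
\mathsf T&=A_0+\phi_0\phi_3\eta_0\Bigl(\frac{y_2}{y_4}+\phi_2B_2\Bigr),\\
\mathsf S&=\sigma_0+\phi_3\eta_0\Bigl(\frac{y_1y_2}{y_4}+\phi_2A_1B_2
+\phi_1\phi_2\phi_4\phi_5\eta_1\eta_2\frac{A_3}{y_5y_6}\Bigr).
\end{align*}
Also $\gamma=\alpha_0\alpha_{-4}\phi_{-1}\phi_{-4}\eta_{-4}/\alpha_{-2}$.

As $u$ tends to a zero of $D$, we have $\phi_0\to0$ and $\phi_{-1}\to\infty$,
while $\pi=\phi_{-1}\phi_0$ stays finite. Hence $\mathsf T_0=A_0=y_0$. Since
$y(u)y(-u)=1$ and $y(0)=1$, this gives \eqref{F0} and \eqref{F1}. Next,
\[
\frac{\mathsf T_{-1}}{\phi_{-1}}=\frac{\sigma_{-1}}{y_0}
+\phi_2\eta_{-1}\Bigl(\frac{y_1}{y_3}+\phi_1B_1\Bigr)=\frac{\mathsf S_{-1}}{y_0},
\]
which is \eqref{F3}. At $u=0$, relations \eqref{F2} and \eqref{F4} follow from
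\eqref{F0} and crossing. At $u=\pm\theta_j$ put $C=\phi_{-2}\phi_1\eta_{-2}$.
Then
\begin{gather*}
\mathsf T_{-2}=A_{-2}+\frac{Cy_0}{y_2}=y_{-2}+y_0\phi_{-2}B_{-2},\qquad
\frac{y_0\mathsf T_{-4}}{\phi_{-1}}=\phi_{-4}\eta_{-4}\mathsf T_{-2},\\
\mathsf T_{-3}=A_{-3}+\pi\phi_{-3}\eta_{-3}B_{-1},\qquad
\mathsf S_{-3}=\sigma_{-3}+\pi\eta_{-3}\Bigl(\mathsf T_{-2}B_{-1}-\frac{C\sigma_{-1}}{y_1y_2}\Bigr),\\
\frac{y_0\mathsf S_{-4}}{\phi_{-1}\eta_{-4}}
=A_{-3}\mathsf T_{-2}-\phi_{-3}\sigma_{-3}+\pi\phi_{-3}\eta_{-3}\frac{C\sigma_{-1}}{y_1y_2}
=\mathsf T_{-2}\mathsf T_{-3}-\phi_{-3}\mathsf S_{-3}.
\end{gather*}
The first line gives \eqref{F2} and the last gives \eqref{F4}. Theorem~\ref{th1}
now applies. \qed

\subsection{The eigenvalue determines $Q$ and $\tau$}

From here on we write $\xi=x+2$.

\begin{lemma}\label{uniq}
Let $x\ne0$. Let $Q$ be monic and even of degree $2L\le4N$, and let $\tau$ be an
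even rational function with $\tau/Q\to\xi$ at infinity. Then the functions
\eqref{TQ} determine $L$, $Q$ and $\tau$. For fixed $L$, the coefficients of $Q$
and $\tau$ at infinity are polynomials in $\theta$, $x^{\pm1}$ and the
coefficients of $\La$ and $\bL$.
\end{lemma}

\begin{proof}
Put $\ell=\log Q$ and $\varsigma=\tau/Q$. Divide $\La$ by $v^{6N+2}$ and $\bL$ by
$v^{4N+2}$. Each summand is then a product of $n$ shifted factors $\varsigma$
with
\[
\bigl(1+(1-4N)p/v+O(v^{-2})\bigr)\exp(p\ell'+q\ell''+\cdots),
\]
where the first bracket does not depend on $Q$ or $\tau$. The values of $(n,p,q)$
are
\begin{align*}
Z_1,Z_2,Z_3:&\quad(0,-1,3),\ (1,-\tfrac12,-\tfrac{13}8),\ (0,0,2),\\
\bar Z_1,\dots,\bar Z_5:&\quad(1,-\tfrac32,\tfrac98),\ (0,-1,\tfrac92),\
(1,-\tfrac12,\tfrac58),\ (2,0,-\tfrac{15}4),\ (0,0,5).
\end{align*}
Replacing $v$ by $-v$ changes the sign of $p$. Put
$M=\ell'^2+2(1-4N)\ell'/v$. The terms of order $v^{-2}$ that depend on $Q$ or
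$\tau$ are those of
\begin{align*}
\La/v^{6N+2}:&\quad(1+\tfrac14\xi)M+(8-\tfrac{13}4\xi)\ell''+2(\varsigma-\xi),\\
\bL/v^{4N+2}:&\quad(1+\tfrac52\xi)M+(14+\tfrac72\xi-\tfrac{15}4\xi^2)\ell''+(2\xi+4)(\varsigma-\xi).
\end{align*}
The second line minus $\xi+2$ times the first is $-\frac14x^2(M+2\ell'')$. Its
$v^{-2}$ coefficient is $x^2L(4N-L)$, which determines $L\le2N$. The first line
then gives the $v^{-2}$ coefficient of $\varsigma$.

For $k\ge1$, the $v^{-2k}$ coefficient of $\ell$ and the $v^{-2k-2}$ coefficient
of $\varsigma$ first appear at order $v^{-2k-2}$, through the linearizations of
the same two expressions. In the combination above, the latter drops out and the
former is multiplied by $-2x^2k(k+2N-L)\ne0$. So all coefficients are determined
recursively.
\end{proof}

\section{Proof of completeness}

We bound the number of distinct eigenvalues from above, and then construct that
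many solutions of the Bethe equations.

\subsection{An upper bound}

A long root and an orthogonal short root give two commuting subgroups $SL_2$ of
$G_2$, under which $V=(2,2)\oplus(1,3)$. Let $s_-$ invert the maximal torus. Let
$g$ be the element $\mathrm{diag}(z,z^{-1})$ of the long $SL_2$, and put
$s_+=gs_-$. This pair satisfies \eqref{curve} with $\xi=z+z^{-1}$. By
Theorem~\ref{th1} it suffices to treat this pair.

Both $s_\pm$ fix a one-dimensional torus in the short $SL_2$. Its generator $J$
has eigenvalues $2,1,1,0,-1,-1,-2$ on $V$. Take an element of order two in the
maximal torus on which the short root equals $-1$. It commutes with $s_\pm$ and
sends $J$ to $-J$. Hence the eigenspaces $J=\pm m$ in $V^{\otimes N}$, which have
dimension $d_m$, are isospectral. There are therefore at most
$\sum_{m=0}^{2N}d_m$ distinct joint eigenvalues.

\subsection{An auxiliary Gaudin problem}

\begin{lemma}\label{gaudin}
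There is a non-empty open set of points $(Y_1,\dots,Y_N)$, with distinct non-zero
coordinates, on which the following holds. Let $m_j\in\{1,2\}$ and
$m=\sum_jm_j-2k\ge0$. Consider
\begin{equation}\label{G}
\sum_{j=1}^N\frac{m_j}{X_a-Y_j}-\frac1{X_a}=\sum_{b\ne a}\frac2{X_a-X_b},\qquad a=1,\dots,k .
\end{equation}
The number of its isolated solutions, up to permutations, is at least the
multiplicity of the weight $m$ in the tensor product of the $sl_2$-modules with
highest weights $m_j$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{SV}. It concerns \eqref{G} without the term $1/X_a$, in
$k_1$ unknowns, with $M=\sum_jm_j-2k_1\ge0$. For generic positions $Y_j$, its
solutions are non-degenerate, and their number up to permutations is the
multiplicity of the irreducible module of highest weight $M$.

Put $Y_j=1+\delta Y_j'$ with $Y'$ generic. Put $X_a=1+\delta X_a'$ for
$a\le k_1$, and keep the other $k_2=k-k_1$ unknowns away from $1$. As
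$\delta\to0$, the first group obeys the system just described. The second group
consists of the zeros of a polynomial $f$ of degree $k_2$ satisfying
\[
X(X-1)f''-\bigl((M-1)X+1\bigr)f'+k_2(M-k_2)f=0 .
\]
Since $M-2k_2=m\ge0$, there is a unique solution up to a factor, namely
$f=\sum_i\binom{k_2}i\binom{M-k_2}iX^i$. It has degree $k_2$ and does not vanish
at $0$ or $1$, so its zeros are simple. An isolated solution of a square analytic
system persists under small perturbations. Summing over $M=m,m+2,\dots$ gives the
weight multiplicity.
\end{proof}

\subsection{Construction of the Bethe roots}

Write $Q=\prod_{l=1}^L(w^2-\mu_l^2)$. The equations \eqref{BAE} at the points
$-\mu_l$ prescribe $\tau(\mu_l-\frac32)$, and so determine
$\tau=\xi w^{2L}+\cdots$. Expand $\tau(w)/\prod_n(w^2-(\mu_n-\frac32)^2)$ in
partial fractions and put $w=\mu_l+\frac32$. The equations at the points $\mu_l$
become
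\begin{equation}\label{H}
H_l=\xi-3\sum_{n=1}^L\frac{E_n}{H_n}\Bigl(\frac1{\mu_l-\mu_n+3}-\frac1{\mu_l+\mu_n}\Bigr),
\end{equation}
where
\[
H_l=h(\mu_l)\prod_{n\ne l}\frac{\mu_l+\mu_n+3}{\mu_l+\mu_n},\qquad
E_l=\frac{\mu_l}{\mu_l-\frac32}\prod_{n\ne l}\frac{(\mu_l-\mu_n-3)(\mu_l+\mu_n+3)}{(\mu_l-\mu_n)(\mu_l+\mu_n)}.
\]
Take $z$ near $i$, so that $\xi$ is near $0$. Take $\theta_j=\sqrt{Y_j}/\ep$, with
$Y$ as in Lemma~\ref{gaudin}, and choose $m_j\in\{1,2\}$. We look for solutions
made of
\begin{itemize}
\item one root $\theta_j+c_j$ for each $j$ with $m_j=1$;
\item $k$ pairs of roots $\nu_a\pm b_a/2$, with $\nu_a=\sqrt{X_a}/\ep$.
\end{itemize}
Here $c_j,b_a,X_a$ stay finite as $\ep\to0$. Then $L=2N-m$, where
$m=\sum_jm_j-2k$.

For a single root, at $\ep=0$ we have $H=(c_j+\frac12)/(c_j-\frac12)$, and
\eqref{H} reads $H+H^{-1}=\xi$. There are two simple solutions, $H=z^{\pm1}$,
with $c_j$ near $\mp i/2$.

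For a pair $\mu_{1,2}=\nu\pm b/2$, at $\ep=0$ we have $H_1=H_2^{-1}=(b-1)/(b+1)$.
The first of its two equations becomes $(b+3)H_1+(b-3)H_1^{-1}=\xi b$. It has a
simple root $b$ near $\sqrt5$, given by $b^2=1-8/x$. The difference of the two
equations vanishes at $\ep=0$, so we expand it. Let $\sum'$ run over the roots
$\mu_n$ outside the pair. Up to $O(\ep^2)$,
\begin{gather*}
E_{1,2}=\frac{b\mp3}{b}(1+\kappa),\qquad
\kappa=\frac3\nu+3\sum\nolimits'\Bigl(\frac1{\nu+\mu_n}-\frac1{\nu-\mu_n}\Bigr),\\
\log(H_1H_2)=\Bigl[-\frac2\nu+\sum_j\frac{4\nu}{\nu^2-\theta_j^2}
-\sum\nolimits'\frac{8\nu}{\nu^2-\mu_n^2}\Bigr]+\frac3\nu+\sum\nolimits'\frac6{\nu+\mu_n}.
\end{gather*}
The square bracket comes from $h(\mu_1)h(\mu_2)$. In the difference of the two
equations, the terms with large denominators contribute only $O(\ep^2)$. What
remains is
\[
(H_1-H_2)\Bigl(1-\frac{1+\kappa}{H_1H_2}\Bigr)=O(\ep^2).
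\]
We have $H_1\ne H_2$, and
\[
\log(H_1H_2)-\kappa=2\nu\Bigl[-\frac1{\nu^2}+\sum_j\frac2{\nu^2-\theta_j^2}
-\sum\nolimits'\frac1{\nu^2-\mu_n^2}\Bigr]+O(\ep^2).
\]
A single root lowers the coefficient of its site from $2$ to $1$, and every other
pair contributes two roots. So the difference, divided by $\ep$, is equivalent to
\eqref{G} at $\ep=0$.

We now have a square system that is analytic at $\ep=0$, and its isolated
solutions there persist for small $\ep$. The resulting polynomials $Q$ are
distinct and admissible. Each site offers one choice with $m_j=2$ and two with
$m_j=1$, in agreement with the decomposition $V=3\oplus2\oplus2$ under the short
$SL_2$. By Lemma~\ref{gaudin} we therefore get at least $d_m$ solutions with
$L=2N-m$, for each $m=0,\dots,2N$.

By Theorem~\ref{th2}(ii) they give joint eigenvalues, and by Lemma~\ref{uniq}
these are distinct. The upper bound of Section D.1 shows that there are no
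others. The parameters $(\theta,z)$ used here form a Zariski dense set. Since the
assertions of Theorem~\ref{th2}(iii) are constructible conditions on
$(\theta,z)$, they hold generically.

\subsection{The polynomial $P$, and passage to all parameters}

Let $(Q,\tau)$ be one of these solutions. We construct $P$ by the rank-one
interpolation argument of \cite{KMN,CYSW}. Among the even polynomials of degree
$\le2L$ there is a non-zero $P$ satisfying the $L$ linear conditions
$h(\mu_l)P(\mu_l+\frac32)=P(\mu_l-\frac32)$. The conditions at $-\mu_l$ are the
same. Subtract the first two terms on the right of \eqref{tau} from $\tau P$. The
result is a polynomial of degree $\le4L$, and by \eqref{BAE} it vanishes at the
$4L$ distinct points $\pm\mu_l\pm\frac32$. Comparing leading terms gives
\begin{multline}\label{lin}
\tau(w)P(w)-\frac{w-\frac32}{w}Q(w+\tfrac32)P(w-3)-\frac{w+\frac32}{w}Q(w-\tfrac32)P(w+3)\\
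=x\,p_L\,Q(w-\tfrac32)Q(w+\tfrac32),
\end{multline}
where $p_L$ is the coefficient of $w^{2L}$ in $P$.

For any monic $Q$ and any $\tau=\xi w^{2L}+\cdots$, a non-zero solution of
\eqref{lin} has $p_L\ne0$. Otherwise the leading term on the left would give
$\xi-2=0$, contrary to $x\ne0$. So a monic solution is unique when it exists, and
it satisfies \eqref{tau}.

Let $\mathcal S$ be the variety of quadruples $(\theta,z,\La,\bL)$, where
$\theta\in\C^N$, $z\ne0,1$, and $(\La,\bL)$ is a joint eigenvalue. It is finite
over the space of $(\theta,z)$. Since eigenvalues vary continuously, each of its
components maps onto that space. Let $\mathcal S'\subset\mathcal S$ consist of
the points where \eqref{TQ} holds for polynomials $Q,\tau$ with some $L\le2N$,
and \eqref{lin} has a non-zero solution.

The set $\mathcal S'$ is Zariski closed. Indeed, for each $L$, Lemma~\ref{uniq}
expresses $Q$ and $\tau$ as regular functions on $\mathcal S$, and the
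solvability of \eqref{lin} is a rank condition. By Section D.3, $\mathcal S'$
contains the entire fibre over a Zariski dense set of parameters. Hence
$\mathcal S'=\mathcal S$. Uniqueness of $Q$ and $\tau$ is Lemma~\ref{uniq}, and
uniqueness of $P$ was shown above. This proves Theorem~\ref{th2}(i). \qed

\end{document}
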